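\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\deq}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\KL}[2]{\mathcal D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\FI}[2]{\operatorname{FI}(#1\,\|\,#2)}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\law}{law}

\title{A short proof of fast parallel sampling under isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

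\begin{document}
\maketitle

\begin{abstract}
Anari, Chewi, and Vuong proved that a log-smooth distribution on $\R^d$ with a log-Sobolev inequality can be sampled in $O(\log^2 d)$ parallel rounds. Their Langevin sampler makes $\widetilde O(d)$ approximate gradient queries and is accurate in Kullback--Leibler (KL) divergence. Their underdamped sampler makes $\widetilde O(\sqrt d)$ queries and is accurate in total variation. The two guarantees were proved by different methods, and the second relies on entropic hypocoercivity.

We give one short argument that covers both algorithms and uses neither hypocoercivity nor the Fokker--Planck equation. It rests on the observation that a one-step Girsanov bound between processes with \emph{different} starting points, together with the log-Sobolev inequality, already makes the KL divergence contract. As a by-product, the underdamped guarantee holds in KL divergence and uniformly in time.
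\end{abstract}

\section{Introduction}

This paper concerns parallel algorithms that sample from a density $\pi\propto\exp(-V)$ on $\R^d$ by querying an approximation of $\nabla V$. Such an algorithm submits its queries in batches, and its cost is measured by the number of batches, or \emph{rounds}, and by the total number of queries. Anari, Chewi, and Vuong~\cite{ACV24} showed that polylogarithmically many rounds suffice for parallel versions of Langevin Monte Carlo (LMC) and underdamped Langevin Monte Carlo (ULMC). Our contribution is a simpler proof of their theorem, for the same two algorithms.

\begin{theorem}[Informal main theorem]\label{thm:informal}
Let $V$ have a Lipschitz gradient, available through an approximate oracle, and let $\pi$ satisfy a log-Sobolev inequality (LSI). From any initial law at KL divergence $\operatorname{poly}(d)$ from the target, $O(\log^2 d)$ rounds are enough for the following.
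\begin{itemize}
\item Parallel LMC reaches small KL divergence from $\pi$, with $\widetilde O(d)$ processors and queries.
\item Parallel ULMC reaches small KL divergence, and hence small total variation (TV) distance, from $\pi$, with $\widetilde O(\sqrt d)$ processors and queries.
\end{itemize}
\end{theorem}

The formal versions are Theorems~\ref{thm:lmc} and~\ref{thm:ulmc}. They recover Theorems~13 and~15 of~\cite{ACV24} with the same or better dependence on every parameter. (One numerical constant in the printed Theorem~13 has to be corrected; see Remark~\ref{rem:constant}.)

The original proof consists of two separate arguments. For LMC, it differentiates the KL divergence along a Fokker--Planck equation as in~\cite{VW19}, and controls the error with a Picard estimate, Talagrand's inequality, and two moment lemmas from~\cite{VW19,CELSZ22}. For ULMC, it proves a second Picard estimate under a changed measure, with two applications of Gr\"onwall's inequality. It then imports the convergence of the diffusion from the theory of entropic hypocoercivity~\cite{Vil09,Ma21}. Later work on strongly log-concave targets treats Wasserstein error~\cite{YD24}, or saves a logarithmic factor in the number of rounds by adding a two-index recursion to the first argument~\cite{ZS25}. Our proof is simpler in three respects.
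\begin{itemize}
\item There is one argument. Each lemma is proved once, and both theorems are read off from the same recursion, \eqref{eq:recursion}.
\item No convergence theorem for either diffusion is used. About their long-time behavior, we need only that the target is stationary. The outside inputs are the textbook facts in \S\ref{sec:prelim}.
\item The Picard estimate needs no change of measure and no Gr\"onwall inequality, and a single three-line moment bound replaces the three used in~\cite{ACV24}.
\end{itemize}

\subsection{Algorithm}\label{sec:alg}

We recall parallel LMC here, and parallel ULMC in \S\ref{sec:ulmc-alg}. Given a standard Brownian motion $B$ and an $\R^d$-valued process $g$, which we call the \emph{force}, consider
\begin{equation}\label{eq:over}
dX_t=-g_t\,dt+\sqrt2\,dB_t\,.
\end{equation}
The force $g_t=\nabla V(X_t)$ gives the Langevin diffusion, for which $\pi$ is stationary. The algorithm has access to a function $s\approx\nabla V$. Its parameters are a step length $h$ and integers $M,K,N$. Let $\eta\deq h/M$ and $\tau(t)\deq\eta\lfloor t/\eta\rfloor$.

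\begin{quote}
\textbf{One step from the point $x$.} Draw a fresh Brownian path $B$ on $[0,h]$ and set $X^{(0)}\equiv x$. For $k=0,\dots,K-1$, let $X^{(k+1)}$ solve~\eqref{eq:over} from $x$ with the force
\begin{equation}\label{eq:force}
g^{(k)}_t\deq s\bigl(X^{(k)}_{\tau(t)}\bigr)\,.
\end{equation}
Move to $X^{(K)}_h$.
\end{quote}
Only the grid values $X^{(k+1)}_{m\eta}=x-\eta\sum_{i<m}s(X^{(k)}_{i\eta})+\sqrt2\,B_{m\eta}$ need to be computed, so each Picard iteration $k\to k+1$ is one round of $M$ queries. Taking $N$ such steps is Algorithm~1 of~\cite{ACV24}.

\subsection{Analysis techniques}

Let $\hat R$ be the Markov kernel of one step of the algorithm, and let $R$ be the kernel of the diffusion run for time $h$. The usual application of Girsanov's theorem compares $\hat R(z,\cdot)$ with $R(z,\cdot)$. That measures the discretization error but says nothing about mixing. We instead start the diffusion at an arbitrary point $z'$. Adding a deterministic polynomial to the path of the algorithm moves its start to $z'$ and leaves its end in place, so the same computation gives
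\begin{equation}\label{eq:intro}
\KL{\hat R(z,\cdot)}{R(z',\cdot)}\le\frac{\norm{z-z'}^2}{2\lambda}+\mathrm{error}(z)
\end{equation}
for some $\lambda>0$. In words, we may move the initial law toward the stationary law $\Pi$ at a quadratic price. An LSI with constant $\alpha$ makes this trade profitable, and a few lines turn~\eqref{eq:intro} into
\begin{equation}\label{eq:intro2}
\KL{\mu\hat R}{\Pi}\le\frac{\KL{\mu}{\Pi}}{1+\alpha\lambda}+\E_\mu[\mathrm{error}]\,.
\end{equation}
This implication (Lemma~\ref{lem:contraction}) holds for arbitrary kernels with $\Pi R=\Pi$. The degenerate noise of the underdamped diffusion is therefore no obstacle: it only means that the polynomial is cubic instead of linear.

The ingredients have earlier sources. Steering one process onto another and paying by Girsanov's theorem is the method of Arnaudon, Thalmaier, and Wang~\cite{ATW06}. It was adapted to kinetic equations by Guillin and Wang~\cite{GW12}; see also~\cite{HN26}. Bounds of the form~\eqref{eq:intro} are called \emph{cross-regularity} by Altschuler and Chewi~\cite{AC24}, whose framework, extended to ULMC in~\cite{ACZ25}, compares an algorithm with the diffusion over many steps. The LSI enters through the hypercontractivity theorem of Bobkov, Gentil, and Ledoux~\cite{BGL01}, whose short proof we reproduce. That paper also pairs the Hopf--Lax operator with Harnack-type inequalities. The moment bound comes from the sub-Gaussianity of the score~\cite{Neg22,AC23}. Pathwise convergence of Picard iteration is classical, and~\cite{ADH26} is a recent use in sampling.

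What we believe to be new is the passage from~\eqref{eq:intro} to~\eqref{eq:intro2}, and the resulting proof. Among related results, Wang~\cite{Wan17} obtains hypercontractivity of kinetic diffusions from a Harnack inequality and a contractive coupling, and Salez~\cite{Sal26} deduces entropy contraction from hypercontractivity of a kernel. Closest to~\eqref{eq:intro2} is an estimate of Li and Lu~\cite{LL26} for the underdamped diffusion with a perturbed force. It assumes that $V$ is convex and attains a sharper, accelerated rate by means of a modified entropy.

\subsection{Applications}

In~\cite{ACV24}, parallel LMC yields RNC samplers for directed Eulerian tours and asymmetric determinantal point processes. That reduction treats the continuous sampler as a black box and needs the oracle accuracy only up to a constant factor. Theorem~\ref{thm:lmc} can thus be substituted into it, and we do not repeat the reduction.

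\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $\norm\cdot$ is the Euclidean norm, and $\norm Y_{L^2}\deq(\E\norm Y^2)^{1/2}$. The KL divergence and the relative Fisher information are $\KL\rho\pi\deq\E_\rho\log(\rho/\pi)$ and $\FI\rho\pi\deq\E_\rho\norm{\nabla\log(\rho/\pi)}^2$. General references for this section are~\cite{BGL14,Che}.

\subsection{Smoothness and the log-Sobolev inequality}

\begin{definition}[Smoothness]
A function is \emph{$\beta$-smooth} if its gradient is $\beta$-Lipschitz.
\end{definition}

\begin{definition}[Log-Sobolev inequality]
The law $\pi$ satisfies the \emph{LSI with constant $\alpha>0$} if $\KL\rho\pi\le\frac1{2\alpha}\FI\rho\pi$ for every law $\rho$ such that $\log(\rho/\pi)$ is locally Lipschitz.
\end{definition}

The LSI holds if $V$ is $\alpha$-strongly convex. A product of two laws satisfies it with the smaller of their two constants. If $V$ is $\beta$-smooth, then necessarily $\alpha\le\beta$.\footnote{The LSI gives $\operatorname{var}_\pi(x_1)\le1/\alpha$. Integration by parts gives $1\le\operatorname{var}_\pi(x_1)\,\E_\pi[(\partial_1V)^2]\le\beta\operatorname{var}_\pi(x_1)$.} To convert final KL bounds into other metrics, we use Pinsker's inequality $2\,\dTV(\rho,\pi)^2\le\KL\rho\pi$ and the inequality $\frac\alpha2W_2^2(\rho,\pi)\le\KL\rho\pi$ for the Wasserstein distance, which follows from the LSI~\cite{OV00}.

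\subsection{Three classical formulas}

\paragraph{Donsker--Varadhan.} With the supremum taken over bounded measurable $\varphi$,
\begin{equation}\label{eq:dv}
\KL\mu\nu=\sup_\varphi\,\{\E_\mu\varphi-\log\E_\nu e^\varphi\}\,.
\end{equation}
By monotone convergence, $\E_\mu\varphi\le\KL\mu\nu+\log\E_\nu e^\varphi$ also holds for unbounded $\varphi\ge0$.

\paragraph{Girsanov.} If $B$ is a Brownian motion on $[0,T]$ and $u$ is progressively measurable, then (see, e.g., \cite[Proposition~1]{Leh13})
\begin{equation}\label{eq:girsanov}
\KL{\law(B+{\textstyle\int_0^\cdot}u_t\,dt)}{\law(B)}\le\frac12\,\E\int_0^T\norm{u_t}^2\,dt\,.
\end{equation}

\paragraph{Hopf--Lax.} For a bounded function $w$ on $\R^D$ and $\lambda>0$, let
\[
Q_\lambda w(z)\deq\inf_{z'}\Bigl\{w(z')+\frac{\norm{z-z'}^2}{2\lambda}\Bigr\}\,.
\]
This function is bounded, it is Lipschitz in $(\lambda,z)$ for $\lambda$ bounded away from $0$, and
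\begin{equation}\label{eq:hj}
\partial_\lambda Q_\lambda w=-\tfrac12\,\norm{\nabla Q_\lambda w}^2\qquad\text{almost everywhere.}
\end{equation}
See~\cite[\S3.3.2]{Eva10} for Lipschitz $w$. The bounded case follows because $Q_rw$ is Lipschitz for every $r>0$ and $Q_{\lambda+r}=Q_\lambda Q_r$.

\section{Parallel sampling guarantees}

We now give the formal statements. For either algorithm, $\mu_{nh}$ is the law of the state after $n$ steps.

\begin{assumption}\label{ass}
The potential $V$ is $\beta$-smooth, $\pi$ satisfies the LSI with constant $\alpha$, and $s:\R^d\to\R^d$ is measurable with $\sup_x\norm{s(x)-\nabla V(x)}\le\delta$. We write $\kappa\deq\beta/\alpha\ge1$.
\end{assumption}

\subsection{LMC}

\begin{theorem}\label{thm:lmc}
Under Assumption~\ref{ass}, run parallel LMC with $\beta h\le1/10$, $M\ge7\sqrt\kappa$, and $K\ge2+\log M$. Then for every $N$,
\begin{equation}\label{eq:lmc}
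\KL{\mu_{Nh}}\pi\le e^{-\alpha Nh}\,\KL{\mu_0}\pi+\frac{2.5\,\delta^2}\alpha+\frac{17\,\kappa d\,\beta h}M\,.
\end{equation}
If moreover $\delta\le\sqrt{\alpha/2}\,\varepsilon$, $M\ge7\kappa d/\varepsilon^2$, and $Nh\ge\alpha^{-1}\log(2\KL{\mu_0}\pi/\varepsilon^2)$, then
\[
\max\Bigl\{\frac{\sqrt\alpha}2\,W_2(\mu_{Nh},\pi),\ \dTV(\mu_{Nh},\pi)\Bigr\}\le\sqrt{\tfrac12\KL{\mu_{Nh}}\pi}\le\varepsilon\,.
\]
\end{theorem}

The condition $M\ge7\sqrt\kappa$ relaxes the condition $M\ge7\kappa^2$ of~\cite{ACV24}. The proof is in \S\ref{app:common} and \S\ref{app:lmc}.

\begin{remark}\label{rem:constant}
Theorem~13 of~\cite{ACV24} is printed with $\delta\le2\sqrt\alpha\,\varepsilon$, which appears to be a misprint. Its proof ends with the term $2.8\,\delta^2/\alpha$, and at the stated thresholds for $h,M,N$ this allows slightly less than our $\sqrt{\alpha/2}\,\varepsilon$. The printed constant cannot be attained. Take $d=1$, $V(x)=x^2/2$, $s(x)=x-2\varepsilon$, and $\mu_0=\mathcal N(3\varepsilon,1)$. If a step starts with mean $2\varepsilon+y$ for some $y>0$, induction on $k$ gives $\E X^{(k)}_t-2\varepsilon\in[(1-h)y,\,y]$. Hence the mean always exceeds $2\varepsilon$, and the KL divergence always exceeds $2\varepsilon^2$.
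\end{remark}

\subsection{ULMC}

\subsubsection{Algorithm}\label{sec:ulmc-alg}

The state is now a position--momentum pair $(x,p)$, and~\eqref{eq:over} is replaced by
\begin{equation}\label{eq:under}
dX_t=P_t\,dt\,,\qquad dP_t=-g_t\,dt-\gamma P_t\,dt+\sqrt{2\gamma}\,dB_t\,,\qquad\gamma\deq\sqrt{8\beta}\,.
\end{equation}
The force $g_t=\nabla V(X_t)$ gives the underdamped Langevin diffusion, for which $\Pi\deq\pi\otimes\mathcal N(0,I)$ is stationary. A step is defined as in \S\ref{sec:alg}. Set $X^{(0)}\equiv x$, let $(X^{(k+1)},P^{(k+1)})$ solve~\eqref{eq:under} from $(x,p)$ with the force~\eqref{eq:force}, and move to $(X^{(K)}_h,P^{(K)}_h)$. The equation is linear and the force is piecewise constant, so the grid values can be computed exactly. This is Algorithm~2 of~\cite{ACV24}.

\subsubsection{Analysis}

\begin{theorem}\label{thm:ulmc}
Under Assumption~\ref{ass}, run parallel ULMC with $\theta\deq\sqrt\beta\,h\le1/10$, $M\ge70\sqrt\kappa$, and $K\ge2+\log M$. Then for every $N$,
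\begin{equation}\label{eq:ulmc}
\KL{\mu_{Nh}}\Pi\le\exp\Bigl(-\frac{\theta^3N}{100\,\kappa}\Bigr)\,\KL{\mu_0}\Pi+\frac{250\,\delta^2}{\theta^2\alpha}+\frac{11200\,\kappa d}{M^2}\,.
\end{equation}
In particular, for constant $\theta$ and $\varepsilon\in(0,1]$, it suffices to take
\[
\delta=O(\sqrt\alpha\,\varepsilon)\,,\qquad M=\Theta\Bigl(\frac{\sqrt{\kappa d}}\varepsilon\Bigr)\,,\qquad N=\Theta\Bigl(\kappa\log\Bigl(2+\frac{\KL{\mu_0}\Pi}{\varepsilon^2}\Bigr)\Bigr)
\]
for the final position to be within $2\varepsilon^2$ of $\pi$ in KL divergence and within $\varepsilon$ in TV distance.
\end{theorem}

Theorem~15 of~\cite{ACV24} gives the TV bound, with additional logarithmic factors in $\delta$ and $M$. It is stated for the following setting, as is Corollary~14 there.

\begin{corollary}\label{cor:slc}
Let $V$ be $\alpha$-strongly convex and $\beta$-smooth with minimizer $x^\star$. Initialize the position from $\mathcal N(x^\star,\beta^{-1}I)$ and, for ULMC, the momentum independently from $\mathcal N(0,I)$. For $\varepsilon\in(0,1/2]$ and $\delta=O(\sqrt\alpha\,\varepsilon)$, both algorithms reach KL divergence $2\varepsilon^2$ in $\widetilde O(\kappa\log^2(d/\varepsilon^2))$ rounds. Each round has $O(\kappa d/\varepsilon^2)$ queries for LMC and $O(\sqrt{\kappa d}/\varepsilon)$ queries for ULMC.
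\end{corollary}

The route of~\cite{ACV24} passes through a finite-time comparison with the diffusion, their Theorem~20. We do not need that comparison, but our lemmas also give it, in a slightly stronger form.

\begin{proposition}\label{prop:disc}
Let $V$ be $\beta$-smooth, $\sup\norm{s-\nabla V}\le\delta$, $\sqrt\beta\,h\le1/10$, and $K\ge2+\log M$. Let $\nu_T$ be the law at time $T=Nh$ of the underdamped diffusion started from $\mu_0$. Then
\[
\KL{\nu_T}{\mu_T}\le\frac T{\sqrt\beta}\,\Bigl(\delta^2+\frac{\beta^2h^2}{M^2}\,\bigl(d+\KL{\mu_0}\Pi\bigr)\Bigr)\,.
\]
\end{proposition}

These three statements are proved in \S\ref{app:common} and \S\ref{app:ulmc}.

\appendix

\section{Proofs for both algorithms}\label{app:common}

Rescale position by $\sqrt\beta$, and rescale time by $\beta$ for LMC and by $\sqrt\beta$ for ULMC. This replaces $(\alpha,\beta,\delta)$ by $(1/\kappa,1,\delta/\sqrt\beta)$ and preserves KL divergences. We may therefore assume
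\[
\alpha\le\beta=1\,,\qquad\gamma=\sqrt8\,,\qquad h\le1/10\,,\qquad M\ge7\,,\qquad K\ge2+\log M\,.
\]
For LMC, put $j=1$, $z=x$, and $U(z)=V(x)$. For ULMC, put $j=2$, $z=(x,p)$, and $U(z)=V(x)+\norm p^2/2$. In both cases $U$ is $1$-smooth on $\R^{jd}$, and $\Pi\propto e^{-U}$ is stationary for the diffusion and satisfies the LSI with constant $\alpha$.

The first lemma is the only place where the LSI is used.

\begin{lemma}[Contraction]\label{lem:contraction}
Let $R,\hat R$ be any Markov kernels with $\Pi R=\Pi$. Suppose that for some $\lambda>0$ and some measurable $c\ge0$,
\[
\KL{\hat R(z,\cdot)}{R(z',\cdot)}\le\frac{\norm{z-z'}^2}{2\lambda}+c(z)\qquad\text{for all }z,z'\,.
\]
Then $\KL{\mu\hat R}\Pi\le(1+\alpha\lambda)^{-1}\,\KL\mu\Pi+\E_\mu c$ for every law $\mu$.
\end{lemma}

\begin{proof}
Fix a bounded measurable $\varphi$. Put $w\deq\log Re^\varphi$, $q\deq1+\alpha\lambda$, and $F(\lambda)\deq q^{-1}\log\E_\Pi e^{qQ_\lambda w}$. By~\eqref{eq:dv}, $\hat R\varphi(z)\le w(z')+\KL{\hat R(z,\cdot)}{R(z',\cdot)}$ for every $z'$, and so $\hat R\varphi\le Q_\lambda w+c$. Integrating and applying~\eqref{eq:dv} to $qQ_\lambda w$, we get
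\begin{equation}\label{eq:dual}
\E_{\mu\hat R}\varphi\le\E_\mu Q_\lambda w+\E_\mu c\le F(\lambda)+q^{-1}\,\KL\mu\Pi+\E_\mu c\,.
\end{equation}
Following~\cite{BGL01}, we now let $\lambda$ vary, and $q$ with it. Let $\rho\propto e^{qQ_\lambda w}\,\Pi$. The function $F$ is locally Lipschitz on $(0,\infty)$, and by~\eqref{eq:hj} and the LSI, for almost every $\lambda$,
\[
F'(\lambda)=\frac\alpha{q^2}\,\KL\rho\Pi+\E_\rho\,\partial_\lambda Q_\lambda w=\frac1{q^2}\,\Bigl(\alpha\,\KL\rho\Pi-\frac12\FI\rho\Pi\Bigr)\le0\,.
\]
Since $Q_\lambda w\le w$, it follows that $F(\lambda)\le F(0+)\le\log\E_\Pi e^w$. The right side equals $\log\E_\Pi e^\varphi$ because $\Pi R=\Pi$. Insert this into~\eqref{eq:dual} and take the supremum over $\varphi$ in~\eqref{eq:dv}.
\end{proof}

From here on, $\hat R$ is one step of the algorithm and $R$ is the diffusion run for time $h$. Consider a step from a fixed point $z$. Write $X\deq X^{(K)}$ for its last iterate and $g\deq g^{(K-1)}$ for the force that drives $X$.

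\begin{lemma}[Picard error]\label{lem:picard}
For all $t\in[0,h]$,
\[
\E\norm{g_t-\nabla V(X_t)}^2\le\mathcal E(z)\deq2.5\,\delta^2+16\,d\eta^j+24\,\eta^2\,\norm{\nabla U(z)}^2\,.
\]
\end{lemma}

\begin{proof}
By linearity, the position under a force $f$ is $Y-Af$, where $Y$ is the position under zero force and $(Af)_0=0$. The derivative of $Af$ at $t$ is $f_t$ for LMC and $\int_0^te^{-\gamma(t-r)}f_r\,dr$ for ULMC. As $h\le1$, in both cases
\begin{equation}\label{eq:lip}
\norm{(Af)_t-(Af)_u}\le|t-u|\,\sup_r\norm{f_r}\,,
\end{equation}
and the same holds with $\norm\cdot_{L^2}$ on both sides.

Let $D_k$ be the largest distance between $X^{(k)}$ and $X$ on the grid. Since $X^{(k+1)}-X=A(g^{(K-1)}-g^{(k)})$, we have $D_{k+1}\le\frac1{10}(D_k+D_{K-1}+2\delta)$. Iterating gives $D_{K-1}\le10^{1-K}D_0+\frac19(D_{K-1}+2\delta)$. As $10^{1-K}\le1/(10M)$, this yields $D_{K-1}\le\frac14(\delta+D_0/M)$.

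Now let $\omega(X)\deq\sup_{|t-u|\le\eta}\norm{X_t-X_u}_{L^2}$. The quantity $D_0$ is at most the sum of the norms of the $M$ grid increments of $X$, so $\norm{D_0}_{L^2}\le M\omega(X)$. Therefore
\begin{equation}\label{eq:picard}
\Delta\deq\sup_t\norm{g_t-\nabla V(X_t)}_{L^2}\le\delta+\norm{D_{K-1}}_{L^2}+\omega(X)\le\tfrac54\,\bigl(\delta+\omega(X)\bigr)\,.
\end{equation}
Next, $\norm{g_t}_{L^2}\le\norm{\nabla V(x)}+\Delta+M\omega(X)$. Applying~\eqref{eq:lip} to $X=Y-Ag$, with $\eta\le1/70$ and $\eta M\le1/10$, gives
\begin{equation}\label{eq:modulus}
\omega(X)\le\omega(Y)+\eta\,\norm{\nabla V(x)}+\tfrac1{70}\,\Delta+\tfrac1{10}\,\omega(X)\,.
\end{equation}
All these quantities are finite because $s$ grows at most linearly. Solving~\eqref{eq:picard} and~\eqref{eq:modulus} for $\Delta$ and using Cauchy--Schwarz,
\[
\Delta^2\le\bigl(1.28\,\delta+1.42\,\omega(Y)+1.42\,\eta\,\norm{\nabla V(x)}\bigr)^2\le2.5\,\delta^2+8\,\omega(Y)^2+24\,\eta^2\,\norm{\nabla V(x)}^2\,.
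\]
For LMC, $Y=x+\sqrt2\,B$, so $\omega(Y)^2=2d\eta$. For ULMC, $\dot Y_t\sim\mathcal N(e^{-\gamma t}p,(1-e^{-2\gamma t})I)$, so $\omega(Y)^2\le\eta^2(\norm p^2+d)$. The claim follows in both cases.
\end{proof}

\begin{lemma}[Moving the starting point]\label{lem:steer}
Let $\ell\deq1.1/h$ for LMC and $\ell\deq7/h^2$ for ULMC. For all $z,z'$,
\[
\KL{\hat R(z,\cdot)}{R(z',\cdot)}\le\frac{h\ell^2}3\,\norm{z-z'}^2+h\,\mathcal E(z)\,.
\]
\end{lemma}

\begin{proof}
We add a deterministic curve $\xi$ to $X$. Write $r\deq t/h$.
\begin{itemize}
\item For LMC, let $\xi_t\deq(1-r)(z'-z)$. Then $Z'\deq X+\xi$ solves~\eqref{eq:over} with the force $g'\deq g-\dot\xi$.
\item For ULMC, write $z'-z=(a,b)$ and let $\xi_t\deq(1-r)^2\,((1+2r)\,a+hr\,b)$, so that $(\xi,\dot\xi)$ goes from $(a,b)$ to $(0,0)$. Then $Z'\deq(X+\xi,P^{(K)}+\dot\xi)$ solves~\eqref{eq:under} with the force $g'\deq g-\ddot\xi-\gamma\dot\xi$. The norms of $\xi,\dot\xi,\ddot\xi$ are at most $m$, $1.5m/h$, $6m/h^2$, where $m\deq\norm a+h\norm b\le1.01\,\norm{z-z'}$.
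\end{itemize}
In both cases $Z'_0=z'$, the endpoint $Z'_h$ still has law $\hat R(z,\cdot)$, and $v_t\deq\nabla V(X_t+\xi_t)-g'_t$ satisfies
\[
\norm{v_t}\le\norm{g_t-\nabla V(X_t)}+\norm{g'_t-g_t}+\norm{\xi_t}\le\norm{g_t-\nabla V(X_t)}+\ell\,\norm{z-z'}\,.
\]
The process $Z'$ solves the equation of the exact diffusion from $z'$ with $B$ replaced by $B+\sigma^{-1}\int_0^\cdot v_t\,dt$, where $\sigma\in\{\sqrt2,\sqrt{2\gamma}\}$ is the noise coefficient. That equation has Lipschitz drift and additive noise, so its solution is a fixed continuous function of the driving path. Since $v$ is adapted and $\sigma^2\ge2$, data processing and~\eqref{eq:girsanov} give
\[
\KL{\hat R(z,\cdot)}{R(z',\cdot)}\le\frac14\int_0^h\E\norm{v_t}^2\,dt\,.
\]
Conclude with $(y_1+y_2)^2\le4y_1^2+\frac43y_2^2$ and Lemma~\ref{lem:picard}.
\end{proof}

\begin{lemma}[Moment bound]\label{lem:moment}
For every law $\mu$, we have $\E_\mu\norm{\nabla U}^2\le4\,\KL\mu\Pi+2jd$.
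\end{lemma}

\begin{proof}
Smoothness gives $\langle v,\nabla U(z)\rangle-U(z)\le\norm v^2/2-U(z-v)$. Exponentiating and integrating in $z$ shows that $\E_\Pi e^{\langle v,\nabla U\rangle}\le e^{\norm v^2/2}$. Averaging over $v\sim\mathcal N(0,I/2)$ gives $\E_\Pi e^{\norm{\nabla U}^2/4}\le2^{jd/2}$. Now apply~\eqref{eq:dv} with $\varphi=\norm{\nabla U}^2/4$.
\end{proof}

Let $H_n\deq\KL{\mu_{nh}}\Pi$. By Lemma~\ref{lem:steer}, we can apply Lemma~\ref{lem:contraction} with $\lambda=3/(2h\ell^2)$ and $c=h\,\mathcal E$. Bounding $\E_{\mu_{nh}}\mathcal E$ by Lemma~\ref{lem:moment}, we obtain for both algorithms
\begin{equation}\label{eq:recursion}
H_{n+1}\le\Bigl(\frac1{1+\alpha\lambda}+\frac{96\,h^3}{M^2}\Bigr)\,H_n+h\,\bigl(2.5\,\delta^2+16\,d\eta^j+48\,jd\eta^2\bigr)\,.
\end{equation}

\section{Proofs for LMC}\label{app:lmc}

\begin{proof}[Proof of Theorem~\ref{thm:lmc}]
Here $\lambda=3h/2.42$ and $\alpha h\le1/10$, so $(1+\alpha\lambda)^{-1}\le1-1.1\,\alpha h$. From $M^2\ge49/\alpha$ we get $96h^3/M^2\le0.1\,\alpha h$, and $48\eta\le1$. Thus~\eqref{eq:recursion} gives
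\[
H_{n+1}\le(1-\alpha h)\,H_n+h\,(2.5\,\delta^2+17\,d\eta)\,.
\]
Summing the geometric series and undoing the scaling proves~\eqref{eq:lmc}. Under the additional conditions, its right side is at most $(\frac12+\frac54+\frac{17}{70})\,\varepsilon^2\le2\varepsilon^2$. The TV and $W_2$ bounds follow as noted in \S\ref{sec:prelim}.
\end{proof}

\section{Proofs for ULMC}\label{app:ulmc}

\begin{proof}[Proof of Theorem~\ref{thm:ulmc}]
Here $\lambda=3h^3/98$, so $(1+\alpha\lambda)^{-1}\le1-0.03\,\alpha h^3$. From $M^2\ge4900/\alpha$ we get $96h^3/M^2\le0.02\,\alpha h^3$. Thus~\eqref{eq:recursion} gives
\[
H_{n+1}\le\Bigl(1-\frac{\alpha h^3}{100}\Bigr)\,H_n+2.5\,h\delta^2+\frac{112\,dh^3}{M^2}\,.
\]
Summing the geometric series and undoing the scaling proves~\eqref{eq:ulmc}. The statement about the position follows from data processing and Pinsker's inequality.
\end{proof}

This completes the proof of Theorem~\ref{thm:informal}. Two supplementary statements remain.

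\begin{proof}[Proof of Corollary~\ref{cor:slc}]
In the original units, $\frac\alpha2\norm{x-x^\star}^2\le V(x)-V(x^\star)\le\frac\beta2\norm{x-x^\star}^2$. Hence the density of $\mathcal N(x^\star,\beta^{-1}I)$ is at most $\kappa^{d/2}$ times that of $\pi$, and $H_0\le\frac d2\log\kappa$. Apply Theorems~\ref{thm:lmc} and~\ref{thm:ulmc} with the largest permitted $h$ and $K=\lceil2+\log M\rceil$. The number of rounds is $KN$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
Again scale to $\beta=1$. Let $(X,P)$ be the exact diffusion, driven by $B$. Define
\[
\tilde B\deq B+\frac1{\sqrt{2\gamma}}\int_0^\cdot\bigl(g_t-\nabla V(X_t)\bigr)\,dt\,,
\]
where $g$ is the force on $[0,T]$ that drives the last iterates of the algorithm when it is run from $(X_0,P_0)$ with the noise $\tilde B$. Since $g_t$ depends on the noise only up to time $\tau(t)$, this defines $g$ and $\tilde B$ one grid cell at a time. By construction $(X,P)$ solves~\eqref{eq:under} with force $g$ and noise $\tilde B$, so it is the path that the algorithm produces from $\tilde B$. Data processing and~\eqref{eq:girsanov}, applied conditionally on $(X_0,P_0)$, give
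\[
\KL{\nu_T}{\mu_T}\le\frac1{4\gamma}\int_0^T\E\norm{g_t-\nabla V(X_t)}^2\,dt\,.
\]
The derivation of~\eqref{eq:picard} is valid for any $M\ge1$ and any law of the noise and starting point, so the integrand is at most $\frac{25}{16}(\delta+\omega(X))^2$. By Lemma~\ref{lem:moment} and $\KL{\nu_t}\Pi\le H_0$, we have $\omega(X)^2\le\eta^2\sup_t\E\norm{P_t}^2\le4\eta^2(H_0+d)$. The integrand is therefore at most $\frac{125}{16}(\delta^2+\eta^2(H_0+d))$, and $\frac{125}{16}\le4\gamma$.
\end{proof}

\end{document}
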